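\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{qtn}{Question}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\conj}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal O}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
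\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newenvironment{pf}{\begin{proof}}{\end{proof}}

\title{Cusps of Picard modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the least weighted number of cusps in every commensurability class of nonuniform arithmetic lattices in $\PU(n,1)$, and we decide which classes contain a one-cusped orbifold. Such orbifolds exist if and only if $n \le 9$, and those with $n \ge 4$ fall into exactly nineteen classes. For $n = 2$, the twenty-six known classes are the only ones unless a quadratic $L$-function has a real zero greater than $31/32$, which the recently announced quasi-Riemann hypothesis forbids. We also settle the finiteness question for $\SU(r+1,r)$.
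\end{abstract}


\section{Introduction}\label{intro}

Passing to a finite cover never decreases the number of cusps of an orbifold, so one wants to know how few cusps a commensurability class allows. This paper takes up that question for arithmetic complex hyperbolic orbifolds of every dimension $n \ge 2$. Throughout, a complex hyperbolic $n$-orbifold is the quotient of the ball by a lattice in $\PU(n,1)$, and commensurability is taken up to conjugacy.

For $n = 2$, the noncompact arithmetic classes correspond to imaginary quadratic fields $k$. Write $\Cl$ for the class group of $k$, $h_k$ for its order, and $h_{k,j}$ for the number of classes killed by $j$. Building on work of Zink \cite{Zink}, Stover \cite{Stover} found that the least number of cusps in the class attached to $k$ is $h_k/h_{k,3}$. He deduced that only finitely many classes contain an $N$-cusped surface, listed twenty-six that contain a one-cusped surface, and left open whether there are others. He later proved finiteness for all arithmetic quotients of rank one symmetric spaces at once, and showed that one-cusped arithmetic real hyperbolic orbifolds have dimension less than $30$ \cite{Stover2}. Our goal is to replace finiteness by exact statements in the complex hyperbolic case.

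Let $k$ have discriminant $-d$, quadratic character $\chi$, and $w$ roots of unity. When $n$ is even, $k$ determines one commensurability class. When $n$ is odd, there is one class for each finite set $T$ of nonsplit primes with $|T| \equiv (n-1)/2 \pmod 2$. See $\S$\ref{prelims}, which also contains the facts about hermitian lattices that we need. The cross-section of a cusp is an infranil orbifold, and so has a finite holonomy group $F$. The \emph{weighted number of cusps} $\tilde c(\Gam)$ of a lattice $\Gam$ is the sum of $1/|F|$ over its cusps. Set
\[
b_m = \prod_{j=2}^{m} \frac{|L(1-j,\chi^j)|}{2},
\]
where $L(s,\chi^j)$ means $\zeta(s)$ for even $j$. We prove the following in $\S$\ref{cusps}.

\begin{thm}\label{intro count}
The minimum of $\tilde c$ over a commensurability class of nonuniform arithmetic lattices in $\PU(n,1)$ is
\[
\frac{h_k}{h_{k,n+1}}\,\frac{b_{n-1}}{w}
\]
if $n$ is even, and
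\[
\frac{2h_k}{h_{k,T}}\,\frac{b_{n-1}}{w} \prod_{p \in T,\ p \mid d} \frac{p^{(n-1)/2}-1}{2} \prod_{p \in T,\ p \nmid d} \frac{p^{n-1}-1}{p+1}
\]
if $n$ is odd. Here $h_{k,T}$ is the index in $\Cl$ of the subgroup generated by the $\frac{n+1}{2}$-th powers and the primes above $T$.
\end{thm}

The groups $F$ embed in $\GL_{n-1}(k)$, so their order is bounded in terms of $n$. The theorem therefore gives the least number of cusps in each class up to a factor depending only on $n$. For $n = 2$, every cusp of the minimizing lattice has $|F| = w$, and we recover $h_k/h_{k,3}$.

Our main result, proved in $\S$\ref{onecusp}, identifies the classes in which the least number of cusps is one.

\begin{thm}\label{intro one cusp}
One-cusped arithmetic complex hyperbolic $n$-orbifolds exist if and only if $n \le 9$. The commensurability classes containing one are exactly the following.
\begin{enumerate}
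\item For $n = 2$, those with $\Cl^3 = 1$.
\item For $n = 3$, those with $T = \{p\}$ such that $\Cl^2$ lies in the subgroup generated by the ramified primes dividing $a$, for one of the pairs
\[
(p,a) = (2,6),\ (2,10),\ (2,22),\ (3,6),\ (5,10),\ (7,7),\ (13,13).
\]
\item For $n \ge 4$, these nineteen:
\[
\begin{array}{|c|l|}
\hline
n = 4 & d = 3, 4, 7, 8, 11 \\
n = 5 & d = 3, 4, 7, 8, 11, 23 \text{ with } T = \emptyset; \quad d = 3, 4 \text{ with } T = \{2,3\} \\
n = 6 & d = 3, 4 \\
n = 7 & d = 3, 4 \text{ with } T = \{2\} \\
n = 8 & d = 3 \\
n = 9 & d = 3 \text{ with } T = \emptyset \\
\hline
\end{array}
\]
\end{enumerate}
\end{thm}

Part 1 is Stover's criterion. Some of the classes in part 3 are familiar. For instance, the last one contains Mostow's ball quotient for twelve unordered points on the line \cite{Mostow}.

As in Borel \cite{Borel} and Stover \cite{Stover2}, we relate cusps to class numbers of a Levi subgroup. We work directly in the adjoint group, so there is no index of a normalizer to estimate. The comparison of numerators of masses with orders of finite groups is in the spirit of Prasad--Yeung \cite{Prasad--Yeung}. Kirschmer's computer classification of hermitian genera of small class number \cite{Kirschmer} is closely related, but we do not use it. One cusp forces only one class up to similarity and multiplication by ideals, and for $n = 5$ and $d = 23$ the relevant genus has three classes.

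To make part 1 explicit, one needs the imaginary quadratic fields whose class group has exponent three. These are finite in number \cite{Boyd--Kisilevsky, Weinberger}. Elsenhans, Kl\"uners, and Nicolae \cite{EKN} found all of them with $d \le 3.1 \cdot 10^{20}$, and showed that there are no others under the Extended Riemann Hypothesis. In $\S$\ref{exponent} we combine their computation with an explicit form of an argument of Ellenberg--Venkatesh \cite{Ellenberg--Venkatesh} to show that only a Siegel zero can interfere.

\begin{thm}\label{intro surfaces}
Suppose that $k$ determines a one-cusped Picard modular surface and that $d$ is not one of
\begin{gather*}
3,\ 4,\ 7,\ 8,\ 11,\ 19,\ 23,\ 31,\ 43,\ 59,\ 67,\ 83,\ 107,\ 139,\\
163,\ 211,\ 283,\ 307,\ 331,\ 379,\ 499,\ 547,\ 643,\ 883,\ 907,\ 4027.
\end{gather*}
Then $L(s,\chi)$ has a real zero $\beta$ with $1 > \beta > 1 - 1/\log d > 31/32$.
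\end{thm}

The preprint \cite{OpenAI} asserts that no Dirichlet $L$-function vanishes for $\operatorname{Re} s > 7/8$. Granting this, Stover's table is complete. Moreover, $\Cl^4 = 1$ in part 2 of Theorem \ref{intro one cusp}, so the fields occurring there then lie in the lists of \cite{EKN} and have $d \le 435435$. That preprint has not been refereed, and none of our numbered results depends on it.

Lastly, we consider $\SU(r+1,r)$, where a cusp is a conjugacy class of minimal rational parabolic subgroups. Stover \cite{Stover} obtained finiteness of the classes with an $N$-cusped element when $2r+1$ is prime, assuming the Generalized Riemann Hypothesis for $N > 1$. The second assumption can be dropped, and the first cannot.

\begin{thm}\label{intro higher rank}
Let $r \ge 2$. If $2r+1$ is prime, then for every $N$ only finitely many commensurability classes of nonuniform lattices in $\SU(r+1,r)$ contain a lattice with at most $N$ cusps. If $2r+1$ is composite, then infinitely many classes contain a one-cusped lattice.
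\end{thm}

One-cusped complex hyperbolic $2$-manifolds are now known to exist \cite{Deraux--Stover}. For arithmetic manifolds of higher dimension, Theorem \ref{intro one cusp} leaves the following.

\begin{qtn}
Does one of the classes in Theorem \ref{intro one cusp} with $3 \le n \le 9$ contain a one-cusped manifold?
\end{qtn}


\section{Preliminaries}\label{prelims}

\subsection{Picard modular groups}\label{groups}

Let $\OO$ be the ring of integers of $k$ and $\mf d = (\sqrt{-d})$ its different. At a nonsplit prime $p$, let $\mf p$ be the prime above $p$ and $\pi$ a uniformizer of $k_p$. Put $m = n-1$, and consider a hermitian space
\[
(V,h) = (kx_0 \oplus ky_0) \perp W,
\]
where $x_0$ and $y_0$ are isotropic, $h(x_0,y_0) = 1$, and $W$ is positive definite of dimension $m$. We write $h[x] = h(x,x)$. Let $\GU(V)$ be the group of similitudes, $\mu$ the multiplier, $Z$ the center, and $\mc G = \GU(V)/Z$.

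Every nonuniform arithmetic lattice in $\PU(n,1)$ comes from such a group $\mc G$ \cite[$\S$2]{Stover2}, and lies in $\mc G(\Q)$ because $\mc G$ is adjoint \cite[Proposition 1.2]{Borel--Prasad}. It is therefore contained in
\[
\Gam_K = \mc G(\Q) \cap K
\]
for some compact open subgroup $K = \prod K_p$ of $\mc G(\A_f)$. Commensurability classes correspond to similarity classes of $V$. For odd $n$, let $T$ be the set of primes at which $V_p$, or equivalently $W_p$, is not hyperbolic. For even $n$, set $T = \emptyset$. Landherr's classification of hermitian forms gives the parametrization by $(k,T)$ used in $\S$\ref{intro}.

\subsection{Hermitian lattices}\label{lattices}

Let $S$ be a set of ramified primes and $\mf s = \mf d^{-1} \prod_{p \in S} \mf p$, so that $\Tr(\mf s) = \Z$. We call an $\OO$-lattice $\mc L$ in a nonzero hermitian space \emph{$S$-integral} if $h[x] \in \Z$ and $h(x,y) \in \mf s$ for all $x, y \in \mc L$, and \emph{$S$-maximal} if it is maximal with this property. Both notions are local. The $\emptyset$-maximal lattices are the maximal lattices of Shimura \cite{Shimura}, for which the next lemma is classical.

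At a split prime, $S$-maximal means self-dual, and the unitary group of the lattice is a general linear group over $\Z_p$. Let $\OO_p^1$ be the group of units of norm one and $\mc E_p = \{u/\conj u : u \in \OO_p^\times\}$. These groups agree unless $p$ ramifies. In that case $\mc E_p$ has index two, and $\conj\pi/\pi$ represents the other coset.

\begin{lem}\label{structure}
Let $p$ be nonsplit and $\mc L$ an $S$-maximal $\OO_p$-lattice.
\begin{enumerate}
\item $\mc L \cong H^r \perp \mc L^{\mathrm{an}}$, where $H$ has an isotropic basis $x,y$ with $h(x,y)\OO_p = \mf s_p$, and $\mc L^{\mathrm{an}}$ consists of all $v$ in the anisotropic kernel with $h[v] \in \Z_p$. Any primitive isotropic vector can serve as the first basis vector. In particular, $\U(\mc L)$ is transitive on isotropic lines.
\item $\det \U(\mc L) = \OO_p^1$, unless $p$ ramifies, $p \notin S$, and $\mc L^{\mathrm{an}} = 0$. In that case $\det \U(\mc L) = \mc E_p$.
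\end{enumerate}
\end{lem}

\begin{pf}
Let $x \in \mc L$ be primitive and isotropic. If $h(x,\mc L) \subset \pi \mf s_p$, then $\mc L + \OO_p \pi^{-1}x$ is $S$-integral, contrary to maximality. Hence some $h(x,y)$ generates $\mf s_p$. Since $\Tr(\mf s_p) = \Z_p$, we can make $y$ isotropic by adding a multiple of $x$. This plane splits off, and its complement is $S$-maximal.

In an anisotropic space, $\mc L^{\mathrm{an}}$ is a lattice, and we must check that it is $S$-integral when $p \in S$. If $c = h(x,y)$ generated $\mf d_p^{-1}$ for some $x,y \in \mc L^{\mathrm{an}}$, their Gram determinant would be $-\Nm(c)(1-u)$ with $u \in d\Z_p$. Since $1-u$ is a local norm, they would span a hyperbolic plane. This proves 1.

Diagonal isometries of $H$ realize all determinants in $\mc E_p$. If $\mc L^{\mathrm{an}} \ne 0$, it is preserved by the whole unitary group of its span, which realizes $\OO_p^1$. If $p \in S$, take $h(x,y) = \pi/\sqrt{-d}$. Then $x \mapsto y$, $y \mapsto -(\conj\pi/\pi)x$ is an isometry of determinant $\conj\pi/\pi$. In the remaining ramified case, $\sqrt{-d}\,h$ induces a perfect alternating form on $\mc L/\mf d\mc L$. Every determinant is then $1$ modulo $\mf d$, and $\conj\pi/\pi$ is not.
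\end{pf}

Thus the $S$-maximal lattices in $W$ form one genus. An $S$-integral lattice in $W$ is $S$-maximal exactly when its trace form $\Tr h$ has determinant
\begin{equation}\label{det}
\prod_{p \in S} p^m \prod_{p \in T \ssm S} p^2 \quad (m \text{ even}), \qquad\qquad d \prod_{p \in S} p^{m-1} \quad (m \text{ odd}),
\end{equation}
where for odd $m$ we assume that $W_p$ contains a self-dual lattice at each inert $p$.

\subsection{The mass formula}\label{mass}

For a compact open subgroup $J^1 = \prod J^1_p$ of $\SU(W)(\A_f)$, let $\sigma(J^1)$ be the sum of $1/|\SU(W)(\Q) \cap gJ^1g^{-1}|$ over the double cosets $\SU(W)(\Q)gJ^1$. Prasad's formula \cite{Prasad}, in the form given in \cite{GHY}, is
\begin{equation}\label{prasad}
\sigma(J^1) = b_m \prod_p \lam_p,
\end{equation}
where $\lam_p = \lam_p(J^1_p)$ is inversely proportional to the Haar measure of $J^1_p$. It is normalized as follows. Put $l = \lfloor m/2 \rfloor$, and take $\SL_m(\F_p)$, $\SU_m(\F_p)$, or $\Sp_{2l}(\F_p)$ according as $p$ is split, inert, or ramified. For a parahoric $J^1_p$, divide the order of this group by the order of the reductive quotient of $J^1_p$. Then $\lam_p$ is the prime-to-$p$ part of the result.

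The reductive quotients of maximal compact subgroups are read off from \cite{Tits}, up to isogeny. At split primes $\lam_p = 1$. At the other primes they are among the following, where the binomial coefficients are Gaussian.
\[
\begin{array}{l|l|ll}
p \text{ inert} & \mathrm S(\U_j \times \U_{m-j}) & \big|\binom{m}{j}_{-p}\big| & j \text{ odd if } p \in T \\[3pt]
p \mid d,\ m \text{ odd} & \Sp_{2l-2j} \times \SO_{2j+1} & \binom{l}{j}_{p^2} & \\[3pt]
p \mid d,\ m \text{ even},\ p \notin T & \Sp_{2l} & 1 & \\[3pt]
 & \Sp_{2l-2j} \times \SO^+_{2j} & \binom{l}{j}_{p^2}(p^j+1) & j \ge 1 \\[3pt]
p \mid d,\ p \in T & \Sp_{2l-2j} \times \SO^-_{2j} & \binom{l}{j}_{p^2}(p^j-1) & j \ge 1
\end{array}
\]
In particular, $\lam_p$ is a positive integer for every compact open subgroup. For $p \in T$ its least value is $(p^m-1)/(p+1)$ if $p$ is inert and $p^l-1$ if $p$ ramifies. For even $m$ and $p \notin T$, the subgroups with $\lam_p = 1$ form a single conjugacy class under $\GU(W_p)$.

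\begin{lem}\label{factors}
Let $\Lam \subset W$ be $S$-maximal and $J^1_p = \SU(\Lam_p)$. Then
\[
\lam_p = \begin{cases}
(p^m+1)/(p+1) & m \text{ odd},\ p \text{ inert},\ \Lam_p \text{ not self-dual}, \\
(p^m-1)/(p+1) & m \text{ even},\ p \in T \ssm S, \\
p^{m/2}-1 & m \text{ even},\ p \in T \cap S, \\
p^{m/2}+1 & m \text{ even},\ p \in S \ssm T,
\end{cases}
\]
and $\lam_p = 1$ otherwise.
\end{lem}

\begin{pf}
For $p \notin S$ these are the local factors of maximal lattices computed by Gan, Hanke, and Yu \cite{GHY}, the prime $2$ included. Their factors refer to $\U(W)$, and equal ours divided by $[\det\U(\Lam_p) : \mc E_p]$.

Let $p \in S$, let $\Lam_p'$ be $\emptyset$-maximal, and write $m = 2r+a$, where $r$ is the Witt index of $W_p$. The $S$-maximal sublattices of $\Lam_p'$ correspond to the maximal isotropic subspaces of $\Lam_p'/\pi\Lam_p'$ for the alternating form $\sqrt{-d}\,h$, which has rank $2r$. There are $\prod_{i=1}^r (p^i+1)$ of them. The $\emptyset$-maximal lattices containing $\Lam_p$ correspond to the maximal totally singular subspaces of $\Lam_p/\pi\Lam_p$ for the quadratic form $h[x] \bmod p$. This form is a sum of $r$ hyperbolic planes and an anisotropic space of dimension $a$, so there are $\prod_{i=1}^r (p^{i+a-1}+1)$ of them.

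Since $\U(W_p)$ is unimodular and transitive on each kind of lattice, the ratio $\vol\U(\Lam_p')/\vol\U(\Lam_p)$ is the quotient of these counts. For $a = 0,1,2$ it equals $(p^r+1)/2$, $1$, and $(p+1)/(p^{r+1}+1)$. By Lemma \ref{structure}, passing to special unitary groups doubles the first ratio and preserves the other two.
\end{pf}


\section{Cusps of Picard modular groups}\label{cusps}

\subsection{Cusps and classes}\label{classes}

Let $P < \mc G$ be the stabilizer of the line $kx_0$. We identify a Levi subgroup $M$ of $P$ with $\GU(W)$, by letting $g$ multiply $x_0$ by $\mu(g)$ and fix $y_0$. The holonomy group of a cusp is the image in $M(\Q)$ of its stabilizer, conjugated into $P(\Q)$.

Let $G^\dagger$ be the image of $\SU(V)(\A_f)$ in $\mc G(\A_f)$, and let $P^\dagger$ and $M^\dagger$ be its intersections with $P(\A_f)$ and $M(\A_f)$. For a compact open subgroup $J$ of $M(\A_f)$, set
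\[
\mc C(J) = M(\Q) \bs M(\Q) M^\dagger J / J,
\]
and give the class of $g$ the weight $1/|M(\Q) \cap gJg^{-1}|$. For a lattice $\Lam \subset W$, put $J_\Lam = \prod_p \GU(\Lam_p)$. The identity class in $\mc C(J_\Lam)$ has weight $1/|\U(\Lam)|$.

\begin{prop}\label{reduction}
Let $J$ be the projection of $K \cap P(\A_f)$ to $M(\A_f)$. There is a weight-preserving injection of $\mc C(J)$ into the set of cusps of $\Gam_K$. If $\Lam \subset W$ is $S$-maximal, then $K$ can be chosen so that $J = J_\Lam$ and the injection is a bijection.
\end{prop}

\begin{pf}
The set of cusps is
\[
P(\Q) \bs \mc G(\Q)/\Gam_K = P(\Q) \bs \mc G(\Q)K/K.
\]
Strong approximation for $\SU(V)$ gives $G^\dagger \subset \mc G(\Q)K$. So this set contains $P(\Q) \bs P(\Q)P^\dagger K/K$, and the cusp of $g \in P^\dagger$ has stabilizer conjugate to $P(\Q) \cap gKg^{-1}$. Strong approximation for the unipotent radical of $P$ identifies this subset with $\mc C(J)$. It also shows that for $g \in M^\dagger$ the stabilizer projects onto $M(\Q) \cap gJg^{-1}$.

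If $\Lam$ is $S$-maximal, so is $\mc L = \mf s x_0 \oplus \OO y_0 \oplus \Lam$. Let $K$ be the image of $\prod \GU(\mc L_p)$, so that $J = J_\Lam$. By Lemma \ref{structure}, $\U(\mc L_p)$ is transitive on $(\mc G/P)(\Q_p)$ for nonsplit $p$, and at split $p$ this is the Iwasawa decomposition. Since $\det\U(\Lam_p) = \det\U(\mc L_p)$, the group $\SU(\mc L_p)$ is transitive too. Hence $G^\dagger \subset P^\dagger K$. Witt's theorem gives $\mc G(\Q) \subset P(\Q)G^\dagger$, so every cusp is obtained.
\end{pf}

\subsection{The total weight}\label{weight}

For a similitude $g$ of a space of dimension $2s+1$, put $\nu(g) = \det(g)\mu(g)^{-s}$, which lies in the torus $\mc D = \Res_{k/\Q}\Gm$. In dimension $2s$, put $\nu(g) = (\mu(g), \det(g)\mu(g)^{-s})$, which lies in $\mc D = \Gm \times \U_1$. The kernel of $\nu$ is the special unitary group. The maps $\nu$ for $V$ and $W$ agree on $\GU(W)$, so
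\[
M^\dagger = \nu^{-1}(Y), \qquad Y = \nu(Z(\A_f)).
\]
The map $\nu$ sends $M(\A_f)$ onto $\mc D(\A_f)$. It sends $M(\Q)$ onto the group $\mc D^+$ equal to $k^\times$ for odd $m$ and to $\Q_{>0} \times \U_1(\Q)$ for even $m$. For a compact open subgroup $X$ of $\mc D(\A_f)$, set
\[
\gamma(X) = [\mc D^+YX : \mc D^+X], \qquad \ep(X) = |\mc D^+ \cap X|.
\]
Note that $\ep(X)$ divides $w$.

\begin{lem}\label{total}
Let $J^1 = J \cap \SU(W)(\A_f)$ and $X = \nu(J)$. Then $\mc C(J)$ is a disjoint union of $\gamma(X)$ subsets, each of total weight $\sigma(J^1)/\ep(X)$.
\end{lem}

\begin{pf}
Give $J$ volume one, so that the weight of a class is its volume in $M(\Q) \bs M(\A_f)$. Put $J' = \SU(W)(\A_f)J$. The group $M(\Q)M^\dagger J$ consists of $\gamma(X)$ cosets of $M(\Q)J'$, and these have equal volume modulo $M(\Q)$. The quotient $\SU(W)(\Q) \bs J'$ has volume $\sigma(J^1)$, and $\SU(W)(\Q)$ has index $\ep(X)$ in $M(\Q) \cap J'$.
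\end{pf}

When $J = J_\Lam$ we write $\sigma(\Lam)$, $\gamma(\Lam)$, and $\ep(\Lam)$ for these numbers.

\begin{lem}\label{gamma}
Let $\Lam$ be $S$-maximal. If $m$ is odd, then $\gamma(\Lam) = |\Cl^{n+1}|$ and $\ep(\Lam) = w$. If $m$ is even, let $R$ be the set of ramified primes in $S \cup T$, and $\Cl_R$ the subgroup of $\Cl$ that they generate. Then
\[
\gamma(\Lam) = [\Cl^{(n+1)/2}\Cl_R : \Cl_R], \qquad \ep(\Lam) = \frac w2 \cdot \frac{2^{|R|}}{|\Cl_R|}.
\]
\end{lem}

\begin{pf}
Let $X = \nu(J_\Lam)$. For odd $m$, scalars and Lemma \ref{structure} give $X_p = \OO_p^\times$. Thus $\mc D(\A_f)/\mc D^+X = \Cl$. A central element $z$ maps to $z^{n/2+1}\conj z^{-n/2}$, whose class is that of $z^{n+1}$.

For even $m$, every unit $u \in \Z_p^\times$ is a multiplier of $\Lam_p$. Indeed, use $\diag(u,1)$ on each hyperbolic plane and any similitude with multiplier $u$ on the anisotropic kernel. Therefore $X_p = \Z_p^\times \times \det\U(\Lam_p)$. Hilbert's Theorem 90 identifies $\U_1$ with $\Res_{k/\Q}\Gm/\Gm$ by $z \mapsto z/\conj z$. By Lemma \ref{structure}, this identifies $\mc D(\A_f)/\mc D^+X$ with $\Cl/\Cl_R$, and a central element $z$ maps to the class of $z^{(n+1)/2}$. Finally, $\mc D^+ \cap X$ consists of those $z \in k^\times/\Q^\times$ that generate, up to a rational factor, a product of primes above $R$. There are $2^{|R|}/|\Cl_R|$ principal squarefree products, and each has $w/2$ generators up to sign.
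\end{pf}

\subsection{Proof of Theorem \ref{intro count}}

If $m$ is odd, scale $h$ so that $W = \langle 1, \dots, 1 \rangle$. Let $S$ be the set of ramified primes in $T$ and $\Lam \subset W$ an $S$-maximal lattice. By Proposition \ref{reduction} and Lemma \ref{total}, some lattice in the commensurability class has $\tilde c = \sigma(\Lam)\gamma(\Lam)/\ep(\Lam)$. By Lemmas \ref{factors} and \ref{gamma}, this is the number in the theorem.

Passing to a subgroup of finite index cannot decrease $\tilde c$, since the holonomy groups can only shrink. It therefore suffices to bound the total weight of $\mc C(J)$ from below, for any $J = \prod J_p$. Put $X = \nu(J)$, $X_0 = \nu(J_\Lam)$, and $\phi = \gamma/\ep$. By definition, $\phi$ does not increase when its argument grows. We also have $\phi(X) = \vol(\mc D^+ \bs \mc D^+YX)/\vol(X)$. Hence
\[
\phi(X) \ge \phi(XX_0) \ge \phi(X_0)/[XX_0 : X_0].
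\]
By Lemma \ref{total}, it remains to prove that for every $p$
\[
\lam_p(J^1_p) \ge [X_pX_{0,p} : X_{0,p}]\, \lam_p(\SU(\Lam_p)).
\]

By $\S$\ref{mass}, $\SU(\Lam_p)$ has the least possible $\lam_p$. Moreover, $X_{0,p}$ is the maximal compact subgroup of $\mc D(\Q_p)$, unless $m$ is even and $p \notin T$ is ramified. In that case $X_{0,p}$ has index two in it and $\lam_p(\SU(\Lam_p)) = 1$, so we may assume that $\lam_p(J^1_p) = 1$. After conjugation, $J^1_p = \SU(\Lam_p)$. This group contains $\Sp_m(\Z_p)$, which is irreducible on $\Lam_p/\pi\Lam_p$, so its only invariant lattices are the $\pi^i\Lam_p$. The compact group $J_p$ normalizes it and hence preserves $\Lam_p$. Thus $X_p \subset X_{0,p}$, and the inequality holds. \qed


\section{Commensurability classes with one-cusped elements}\label{onecusp}

\subsection{Transitive compact subgroups}

If $\Gam_K$ has one cusp, then weak approximation shows that each $K_p$ has a dense orbit on $(\mc G/P)(\Q_p)$. Since $K_p$ is compact, it is transitive. We first see what this says about the group $J_p$ of Proposition \ref{reduction}.

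\begin{lem}\label{transitive}
If $K_p$ is transitive on $(\mc G/P)(\Q_p)$, then $J_p$ preserves a lattice $\Lam_p \subset W_p$ of one of two kinds.
\begin{enumerate}
\item[(a)] $\Lam_p$ is $S$-maximal for some $S$, with respect to $h$ or, if $p$ is inert, possibly $ph$.
\item[(b)] $p$ is inert, $m \ge 6$ is even, and $\Lam_p$ is the orthogonal sum of a self-dual lattice and a $p$-modular lattice, with ranks $m/2+1$ and $m/2-1$ in some order.
\end{enumerate}
\end{lem}

\begin{pf}
We use the description of buildings by additive norms \cite{Bruhat--Tits}. Suppose first that $p$ splits. Then $K_p < \PGL_{n+1}(\Q_p)$ is transitive on pairs consisting of a line and a hyperplane containing it. It fixes a norm $\alpha$ up to an additive constant. Choose a splitting basis $e_i$ and set $a_i = \alpha(e_i)$. If $\alpha^*$ is the dual norm, then $\alpha(x) + \alpha^*(x^*) \bmod \Z$ is a $K_p$-invariant of the pair $(\Q_px, \ker x^*)$. So the differences $a_i - a_j$ with $i \ne j$ are all congruent modulo $\Z$. As $n+1 \ge 3$, they are integers. Thus $K_p$ fixes a vertex, and (a) holds.

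Now let $p$ be nonsplit. Let $\tilde K$ be the preimage of $K_p$ in $\GU(V_p)$, and $K^0$ its compact subgroup of elements with unit multiplier. Suppose that $\tilde K = k_p^\times K^0$, which is automatic unless $p$ is inert and $m$ is even. Let $\mc L$ be the lattice spanned by $K^0x_0$. By transitivity, $K^0x_0$ is the set of all primitive isotropic vectors of $\mc L$, and $h(x,\mc L) = h(\mc L,\mc L)$ for each of them. Multiplying $\mc L$ by a power of $\pi$, and $h$ by $p$ if necessary when $p$ is inert, we may assume that this ideal is $\mf s_p$ for some $S$. Since $\mc L$ is spanned by isotropic vectors, it is $S$-integral.

Let $\mc L' \supset \mc L$ be $S$-maximal. By Lemma \ref{structure} and $\Tr(\mf s_p) = \Z_p$, it too is spanned by isotropic vectors. If such a vector $y$ were not in $\mc L$, then $\pi^iy$ would be primitive in $\mc L$ for some $i \ge 1$, and $h(y,\mc L) = \pi^{-i}\mf s_p$. This is impossible, so $\mc L = \mc L'$. The lattice
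\begin{equation}\label{subquotient}
\Lam_p = (\mc L \cap x_0^\perp)/(\mc L \cap k_px_0)
\end{equation}
satisfies (a).

Finally, suppose that $p$ is inert, $m$ is even, and some multiplier on $\tilde K$ has odd valuation. There is a self-dual norm $\alpha$ with $\alpha(gx) = \alpha(x) + \frac12 v_p(\mu(g))$ for all $g \in \tilde K$. An element fixing a line has even $v_p(\mu)$, so $J_p$ preserves \eqref{subquotient} for every $K^0$-stable $\mc L$. Split $\alpha$ by a Witt decomposition with hyperbolic pairs $e_i, f_i$, where $e_1 \in k_px_0$ and $\alpha(e_i) = a_i = -\alpha(f_i)$. Transitivity makes all the numbers $\pm a_i$ congruent modulo $\frac12\Z$.

If they lie in $\frac14 + \frac12\Z$, then $\mc L = \{\alpha > -\frac12\}$ is maximal and (a) holds. Otherwise they lie in $\frac12\Z$, and $\mc L = \{\alpha \ge 0\}$ is the sum of a self-dual and a $p$-modular lattice. An element with odd $v_p(\mu)$ exchanges the two graded pieces of $\alpha$, so the summands have equal rank. The ranks in \eqref{subquotient} are then $m/2 \pm 1$. If $m \le 4$, either $\Lam_p$ is maximal for $h$ or its dual is maximal for $ph$. If $m \ge 6$ we have (b).
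\end{pf}

\begin{rem}
For $n = 2$ and $p$ split, an Iwahori subgroup has six orbits on $(\mc G/P)(\Q_p)$ and its normalizer has two. The 2010 preprint of \cite{Stover} counts three and one. This changes the number of cusps for lattices with Iwahori factors, but not the minimum over the commensurability class.
\end{rem}

\subsection{Special values}\label{values}

Write $L_j = |L(-j,\chi)|$, so that $b_2 = 1/24$ and
\[
b_3 = \frac{L_2}{48}, \quad b_4 = \frac{L_2}{11520}, \quad b_5 = \frac{L_2L_4}{23040}, \quad b_6 = \frac{b_5}{504}, \quad b_7 = \frac{b_6L_6}{2}, \quad b_8 = \frac{b_7}{480}.
\]
By the functional equation, the $j$-th factor of $b_m$ is
\[
f_j = \frac{(j-1)!}{(2\pi)^j}\,\zeta(j) \quad (j \text{ even}), \qquad f_j = \frac{(j-1)!}{(2\pi)^j}\, d^{j-1/2}L(j,\chi) \quad (j \text{ odd}).
\]
Since $L(j,\chi) \ge \zeta(2j)/\zeta(j)$, we have
\begin{equation}\label{bounds}
L_2 > 0.0136\, d^{5/2}, \qquad L_4 > 0.0047\, d^{9/2}, \qquad L_6 > 0.0036\, d^{13/2}.
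\end{equation}
Table \ref{table values} lists $L_2$ for $d < 103$ and $L_4$ for $d < 43$. The entries can be checked from $L(1-j,\chi) = -B_{j,\chi}/j$. For $d \ge 103$, \eqref{bounds} gives $L_2 > 1440$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|cccccccccc|}
\hline
$d$ & 3 & 4 & 7 & 8 & 11 & 15 & 19 & 20 & 23 & 24 \\
$L_2$ & 2/9 & 1/2 & 16/7 & 3 & 6 & 16 & 22 & 30 & 48 & 46 \\
$L_4$ & 2/3 & 5/2 & 32 & 57 & 2550/11 & 992 & 2690 & 3522 & 6816 & 7970 \\
\hline
\end{tabular}

\smallskip
\begin{tabular}{|c|cccccccccc|}
\hline
$d$ & 31 & 35 & 39 & 40 & 43 & 47 & 51 & 52 & 55 & 56 \\
$L_2$ & 96 & 108 & 176 & 158 & 166 & 288 & 268 & 302 & 400 & 396 \\
$L_4$ & 25920 & 42372 & 73120 & 79042 & & & & & & \\
\hline
\end{tabular}

\smallskip
\begin{tabular}{|c|ccccccccccc|}
\hline
$d$ & 59 & 67 & 68 & 71 & 79 & 83 & 84 & 87 & 88 & 91 & 95 \\
$L_2$ & 402 & 502 & 636 & 816 & 992 & 930 & 1052 & 1296 & 1118 & 1100 & 1680 \\
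\hline
\end{tabular}
\caption{The values $|L(-2,\chi)|$ and $|L(-4,\chi)|$.}\label{table values}
\end{table}

\begin{lem}\label{numerators}
Suppose that $m \ge 5$ and $1/b_m \in \Z$. Then either $m \le 6$ and $d \in \{3,4,7\}$, or $m \le 8$ and $d = 3$. In these cases no prime greater than $7$ divides $1/b_m$.
\end{lem}

\begin{pf}
If $m = 5$ or $6$, then $1/b_6 = 2^{12} \cdot 3^4 \cdot 5 \cdot 7/(L_2L_4)$ is an integer. By \eqref{bounds} we have $d < 43$, and Table \ref{table values} leaves $d = 3,4,7$.

The formulas for $f_j$ give $b_{17} > 10^5$ for every $d \ge 3$, and $f_j > 1$ for $j \ge 18$. So we may assume that $7 \le m \le 16$. If $d \ge 19$, then $f_j > 504$ for odd $j \ge 7$, while $f_j \ge 1/504$ for all even $j$. Hence $b_m \ge b_8 > 2 \cdot 10^{-17}d^{27/2} > 1$.

For $d \le 15$ we find a prime $\ell \ge 19$ in the numerator of some factor. Such a prime cannot cancel, since the denominator of $f_j$ involves only primes that divide $2d$ or are at most $j+1$ \cite{Carlitz}. For $d = 8$ and $15$, take the divisors $19$ and $31$ of $L_4$. For $d = 4, 7, 11$ we have $L_6 = 61/2,\ 1168,\ 21726$, and we take $\ell = 61, 73, 71$. For $d = 3$ we have $L_6 = 14/3$ and $L_8 = 1618/27$, so $\ell = 809$ excludes $m \ge 9$. The last assertion follows from the listed values.
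\end{pf}

\subsection{The criterion}

\begin{prop}\label{criterion}
The commensurability class of $V$ contains a one-cusped lattice if and only if, after $h$ is multiplied by a positive rational number, there are a set $S$ and an $S$-maximal lattice $\Lam \subset W$ with
\[
\text{\rm (A)}\quad \gamma(\Lam) = 1, \qquad\qquad \text{\rm (B)}\quad |\U(\Lam)| = \ep(\Lam)/\sigma(\Lam).
\]
In that case, {\rm (B)} holds for every $S$-maximal lattice in $W$, and $1/b_m$ is an integer divisible by $\prod_p \lam_p$.
\end{prop}

\begin{pf}
For any lattice $\Lam \subset W$, Lemma \ref{total} shows that (A) and (B) together say that $\mc C(J_\Lam)$ is a point. They imply that $1/\sigma(\Lam) \in \Z$, since $\ep(\Lam)$ divides $w$ and $w$ divides $|\U(\Lam)|$. By \eqref{prasad}, $1/b_m$ is then an integer multiple of $\prod\lam_p$. Sufficiency follows from Proposition \ref{reduction}.

Conversely, if the class contains a one-cusped lattice, then some $\Gam_K$ has one cusp. Then $\mc C(J)$ is a point, and so is $\mc C(J_\Lam)$ for every $J$-stable $\Lam$. Choose $\Lam$ with localizations as in Lemma \ref{transitive}. In case (b), Lemma \ref{numerators} gives $m = 6$ or $8$, and $\lam_p$ is $|\binom62_{-p}|$ or $|\binom83_{-p}|$. These are divisible by the cyclotomic values $\Phi_{10}(p)$ and $\Phi_{14}(p)$, which have prime factors congruent to $1$ modulo $10$ and $14$, respectively. This contradicts Lemma \ref{numerators}. So (a) holds everywhere, and $\Lam$ becomes $S$-maximal once $h$ is multiplied by finitely many inert primes.

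By (A), the group $\mc D(\A_f)/\mc D^+\nu(J_\Lam)$ is killed by $m+2$ if $m$ is odd, and by $m/2+1$ if $m$ is even. The scalars of $\GU(W)(\A_f)$ map onto its $m$-th or $\frac m2$-th powers, respectively, and hence onto the whole group. Also $\SU(W)(\A_f) \subset M(\Q)J_\Lam$, because $\mc C(J_\Lam)$ is a point. So every lattice in the genus of $\Lam$ is similar to $\mf a\Lam$ for some ideal $\mf a$, and all of them have isomorphic unitary groups.
\end{pf}

We now prove Theorem \ref{intro one cusp}. Proposition \ref{criterion} and Lemma \ref{numerators} already exclude $n \ge 10$.

\subsection{Dimensions two and three}\label{low}

For $n = 2$ we have $\sigma(\Lam) = 1$ and $|\U(\Lam)| = w$. So (B) always holds, and (A) says that $\Cl^3 = 1$.

For $n = 3$, identify $W$ with the definite quaternion algebra $B \supset k$ whose finite ramified primes are those in $T$. Here $k$ acts on the left and $h[x] = \Nrd(x)$. Given $S$, choose an Eichler order $\mf O \supset \OO$ of level $\prod_{p \in S \ssm T}p$. For $p \in S$, the radical of $\mf O_p$ is $\pi\mf O_p$ and its trace dual is $\pi^{-1}\mf O_p$. Thus $\mf O$ is $S$-integral, and it is $S$-maximal by \eqref{det}.

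The group $\SU(\mf O)$ is $\mf O^\times$ acting on the right. If $z \in k^\times$ generates a product of primes above $R$, then conjugation by $z$ is an isometry of $\mf O$ with determinant $z/\conj z$. Therefore
\begin{equation}\label{orders}
|\U(\mf O)| = \ep(\mf O)\,|\mf O^\times|.
\end{equation}
On the other hand,
\[
\sigma(\mf O) = \frac1{24}\prod_{p \in T}(p-1)\prod_{p \in S \ssm T}(p+1)
\]
is Eichler's mass of the ideal classes of $\mf O$. So (B) holds if and only if $\mf O$ has class number one. The definite Eichler orders of squarefree level with class number one are known \cite{Brzezinski}. Their pairs (discriminant of $B$, level) are
\[
(2,1),\ (3,1),\ (5,1),\ (7,1),\ (13,1),\ (2,3),\ (2,5),\ (2,11),\ (3,2),\ (5,2).
\]
Condition (A) says that $\Cl^2 \subset \Cl_R$. This proves part 2.

\subsection{Dimensions four through nine: necessity}

Suppose that $\Lam$ satisfies (A) and (B). The values of $\lam_p$ are those of Lemma \ref{factors}.

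\medskip\noindent\emph{The case $n = 4$.} Since $48/L_2 \in \Z$, we have $d \in \{3,4,7,8,11,15,23\}$. Condition (A) says that $\Cl^5 = 1$, which removes $15$ and $23$.

\medskip\noindent\emph{The case $n = 5$.} Here $|T|$ is even, and (B) reads
\begin{equation}\label{five}
L_2 \cdot \prod_p\lam_p \cdot \frac{|\U(\Lam)|}{\ep(\Lam)} = 11520.
\end{equation}
We claim that $L_2 \le 1440$, and we may assume that $d > 11$. If $T \ne \emptyset$ or $S$ contains an odd prime, then $\prod\lam_p \ge 9$. If $T = \emptyset$ and $S = \{2\}$, then $\lam_2 = 5$, $\ep(\Lam) = 1$, and $|\U(\Lam)| \ge 2$.

If $S = T = \emptyset$, then $\ep(\Lam) = 1$ and $\Cl^3 = 1$, so $d$ is an odd prime. Identify $\Z^4 \subset k^4 = W$ with the Lipschitz quaternions. Let $\Pi \subset \Z^4$ be the preimage of a minimal left ideal of $\Z^4/d\Z^4 \cong \mathrm M_2(\F_d)$. Then $\OO^4 + \mf d^{-1}\Pi$ is $\emptyset$-maximal and stable under the quaternion group of order $8$. Since (B) holds for this lattice too, the claim follows.

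Now \eqref{five} and Table \ref{table values} leave
\[
\begin{array}{c|cccccccccc}
d & 3 & 4 & 7 & 8 & 11 & 15 & 20 & 23 & 31 & 47 \\ \hline
1/b_4 & 51840 & 23040 & 5040 & 3840 & 1920 & 720 & 384 & 240 & 120 & 40
\end{array}
\]
If $p$ lies in exactly one of $S$ and $T$, then $p^2+1$ divides $\lam_p$, and hence divides $10$. So there is at most one such prime, and it is $2$ or $3$.

If $d$ is a prime power and $T \ne \emptyset$, it follows that $T$ consists of an inert prime $p \le 3$ and the ramified prime $p_0$, and that $(p^2+1)(p-1)(p_0^2-1)$ divides $1/b_4$. This happens only for $d = 3, 4$, with $T = \{2,3\}$. It remains to remove four fields.
\begin{itemize}
\item For $d = 47$, the class number is $5$ and (A) fails.
\item For $d = 31$, we have $S = T = \emptyset$, and (B) requires $|\U(\Lam)| = 120$. Extend the bilinear form of the root lattice $A_2 \perp A_2$ to a hermitian form over $\OO$. The rotation group $(\Z/3)^2$ acts trivially on the discriminant group. Since $31 \equiv 1 \pmod 3$, it also preserves a totally singular plane modulo $31$. It therefore preserves a maximal overlattice, but $9 \nmid 120$.
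\item For $d = 20$, (A) forces $2 \in R$. As $5 \nmid 384$, we get $S = T = \{2,5\}$. But $3 \cdot 24 \nmid 384$.
\item For $d = 15$, the prime $2$ splits, so $T$ is empty or $\{3,5\}$. In the second case $32$ divides $\lam_3\lam_5$ but not $720$. So $T = \emptyset$, (A) forces $S = \{3\}$, and (B) requires $|\U(\Lam)| = 72$. If $\mf O \supset \OO$ is a maximal order of discriminant $3$, then $\mf O \perp \mf O$ is $S$-maximal and has at least $2 \cdot 12^2$ isometries.
\end{itemize}

\noindent\emph{The case $n = 6$.} We must remove $d = 7$, where $1/b_5 = 315$. No $\Phi_{10}(p)$ divides $315$, so every $\lam_p$ is $1$. Thus $W \cong \langle 1,1,1,1,1 \rangle$, and (B) requires $|\U(\Lam)| = 630$. For either choice of $S$, the genus contains a lattice $\Lam' \perp \langle 1 \rangle$, with $\Lam'$ an $S$-maximal lattice in $\langle 1,1,1,1 \rangle$. The order of its unitary group is divisible by $4$, a contradiction.

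\medskip\noindent\emph{The case $n = 7$.} Here $d \in \{3,4,7\}$, $|T|$ is odd, and no $\lam_p$ has a prime factor greater than $7$. For $p \in T$, the number $p^2+p+1$ divides $\lam_p$, which rules out $p = 3$ and $7$. For an odd inert $p \in T$, both of the coprime numbers $p^2 \pm p+1$ divide $\lam_p$. Each has a prime factor congruent to $1$ modulo $6$, so one has a prime factor greater than $7$. Hence $T = \{2\}$, and $d \ne 7$ because $2$ is nonsplit.

\medskip\noindent\emph{The cases $n = 8, 9$.} Here $d = 3$. For $n = 9$, an inert $p \in T$ would contribute $p^4+1$, which has a prime factor congruent to $1$ modulo $8$. So $T \subset \{3\}$, and $T = \emptyset$ by parity.

\subsection{Dimensions four through nine: existence}

Condition (A) holds for all nineteen classes, since $h_k = 1$ except when $n = 5$ and $h_k = 3$. Table \ref{table lattices} verifies (B) for fifteen of them. Each lattice in it is $S$-maximal by \eqref{det}, and the last two columns come from Lemmas \ref{factors} and \ref{gamma}.

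\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|l|r|c|r|}
\hline
$n$ & $d$ & $T$ & $S$ & $\Lam$ & $|\U(\Lam)|$ & $\ep$ & $1/\sigma$ \\
\hline\hline
4 & 3 & & $\{3\}$ & $\OO^3$ & 1296 & 6 & 216 \\
 & 4 & & $\{2\}$ & $\mf H \perp \OO$ & 384 & 4 & 96 \\
 & 7 & & $\emptyset$ & $A_6$ & 42 & 2 & 21 \\
 & 8 & & $\emptyset$ & $\mf H^+$ & 32 & 2 & 16 \\
 & 11 & & $\emptyset$ & $\mf H^+$ & 16 & 2 & 8 \\
\hline
5 & 3 & $\emptyset$ & $\emptyset$ & $E_8$ & 155520 & 3 & 51840 \\
 & 3 & $\{2,3\}$ & $\{3\}$ & $\OO^3 \perp \langle 2 \rangle$ & 7776 & 6 & 1296 \\
 & 4 & $\emptyset$ & $\{2\}$ & $\mf H^2$ & 18432 & 4 & 4608 \\
 & 4 & $\{2,3\}$ & $\{2\}$ & $\mf H \perp \mf B$ & 1536 & 4 & 384 \\
\hline
6 & 3 & & $\{3\}$ & $\OO^5$ & 933120 & 6 & 155520 \\
 & 4 & & $\{2\}$ & $\mf H^2 \perp \OO$ & 73728 & 4 & 18432 \\
\hline
7 & 3 & $\{2\}$ & $\emptyset$ & $E_8 \perp \mf H$ & 11197440 & 3 & 3732480 \\
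 & 4 & $\{2\}$ & $\{2\}$ & $\mf H^3$ & 5308416 & 4 & 1327104 \\
\hline
8 & 3 & & $\emptyset$ & $E_8 \perp E_6$ & 201553920 & 6 & 33592320 \\
\hline
9 & 3 & $\emptyset$ & $\emptyset$ & $E_8 \perp E_8$ & 48372940800 & 3 & 16124313600 \\
\hline
\end{tabular}
\caption{Lattices satisfying (B).}\label{table lattices}
\end{table}

We explain the lattices and their groups. A definite lattice decomposes uniquely into indecomposable summands, so it is enough to treat those.
\begin{itemize}
\item $\mf H$ is the Hurwitz order, viewed as in $\S$\ref{low}. By \eqref{orders}, $|\U(\mf H)|$ is $72, 96, 48, 24$ for $d = 3,4,8,11$. Likewise $\mf B \supset \Z[i]$ is an Eichler order of level $2$ in the algebra of discriminant $3$. It has four units, so $|\U(\mf B)| = 16$.
\item $E_6$ and $E_8$ have the root lattices as trace forms, and a cube root of unity acts as an element of the Weyl group without nonzero fixed vectors. Its centralizer in the Weyl group has order $6 \cdot 9 \cdot 12$ or $12 \cdot 18 \cdot 24 \cdot 30$ \cite{Springer}. Adjoining $-1$ in the first case gives $|\U(E_6)| = 1296$ and $|\U(E_8)| = 155520$.
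\item On $A_6 \subset \Z^7$, let $(-1+\sqrt{-7})/2$ act as $c + c^2 + c^4$, where $c$ is the cyclic shift. Its centralizer in $\{\pm1\} \times S_7$ is $\{\pm 1\}$ times the automorphism group of the Paley tournament, and has order $42$.
\item $\mf H^+ = \mf H + \OO(x+y)$, where $x$ is the quaternion $(1+i)/2$, $y \perp \mf H$, and $h[y] = 1/2$. Its vectors with $h[v] = 1$ form a root system $D_5 + A_1$ for $d = 8$ and $D_5$ for $d = 11$. The largest $k$-subspace of the $\Q$-span of $D_5$ is $\Q\mf H$, so every isometry preserves $\mf H$. Thus $\U(\mf H^+)$ is the stabilizer of $x + \mf H$ in $\U(\mf H) \times \{\pm1\}$, which has index three.
\end{itemize}

There remain $n = 5$, $T = \emptyset$, and $d = 7,8,11,23$. (For the first three, compare \cite{HKN}.) Here we use $\SU(4) \cong \Spin(6)$ and an even lattice $\Xi$ of rank $6$ and determinant $d$. Take $\Xi = A_6$ for $d = 7$ and $\Xi = D_5 \perp A_1$ for $d = 8$. For $d = 11$ and $23$, start with the Cartan matrix of $E_6$ and replace the diagonal entry $2$ by $4$ at a node whose removal leaves $D_5$ or $A_4 + A_1$, respectively. A vector involving that node has squared length at least $11/4$ or $23/10$, so it is not a root.

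The Weyl groups $\mc W$ of these four lattices have orders $5040$, $3840$, $1920$, and $240$, that is, $|\mc W| = 1/b_4$. In each case $\mathrm O(\Xi) = \mc W \times \{\pm1\}$. Indeed, this group induces every automorphism of the root sublattice. For $d = 11$ and $23$, the reflection fixing that sublattice does not preserve $\Xi$, because the remaining basis vector projects to an element of order $4$ or $10$ in its discriminant group. Since $-1$ has spinor norm $d$, which is not a square, the stabilizer of $\Xi$ in the rational spin group is the double cover of the rotation subgroup of $\mc W$. It has order $1/b_4$.

The group $\Spin(\Xi \otimes \Q)$ is an outer form of type $A_3$ attached to $k$. It is compact over $\R$ and quasi-split at every prime, so it is $\SU(W)$ with $T = \emptyset$. Since $-d$ is fundamental, $\Xi$ is a maximal quadratic lattice. Its stabilizer is therefore hyperspecial for $p \nmid d$, and is a parahoric with reductive quotient $\Spin_5 \cong \Sp_4$ for $p \mid d$ \cite{GHY}. So every $\lam_p$ is $1$. By $\S$\ref{mass}, after conjugation by $\GU(W)(\Q)$ these stabilizers are the groups $\SU(\Lam_p)$ for some $\emptyset$-maximal lattice $\Lam$. As $\ep(\Lam) = 1$, we get $|\U(\Lam)| = |\SU(\Lam)| = 1/b_4$, which is (B). This completes the proof of Theorem \ref{intro one cusp}. \qed


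\section{One-cusped Picard modular surfaces}\label{exponent}

Suppose that $\Cl^3 = 1$ and that $d$ is not listed in Theorem \ref{intro surfaces}. By the unconditional computation \cite[Theorem 1]{EKN}, $d > 3.1 \cdot 10^{20}$. By genus theory, $d$ is prime. Every prime $p < (d/4)^{1/3}$ is inert in $k$, since otherwise the cube of a prime above $p$ would have a generator outside $\Z$ of norm less than $d/4$.

\subsection{An upper bound for the class number}

Following Ellenberg and Venkatesh \cite{Ellenberg--Venkatesh}, we pass to the real field $E = \Q(\sqrt{3d})$, in which half of the small primes split. Its discriminant is $\Delta = 3d$. Put $A = (\Delta/4)^{1/6}$, so that $2400 < A < (d/4)^{1/3}$. An integral ideal of $E$ is \emph{primitive} if no rational integer greater than one divides it. Set
\[
\Sigma = \sum_{\mf a \text{ primitive},\ \Nm\mf a < A} \log\frac{A}{\Nm\mf a}.
\]

\begin{lem}\label{many ideals}
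$\Sigma \ge 1.3A$.
\end{lem}

\begin{pf}
A prime $p \le A$ splits in $E$ if $p \equiv 2 \pmod 3$, is inert if $p \equiv 1 \pmod 3$, and ramifies if $p = 3$. Let $\psi$ be the nontrivial Dirichlet character modulo $6$. Comparing Euler factors, the number of primitive ideals of norm $j \le A$ is the $j$-th coefficient of
\[
(1+2^{-s})(1-9^{-s})\,\zeta(s)/L(s,\psi).
\]
Let $I(x)$ count primitive ideals of norm at most $x$, and put $g(x) = \lfloor x \rfloor - \lfloor x/9 \rfloor$. Multiplying the series by $L(s,\psi)$ gives, for $x \le A$,
\[
I(x) - I(x/5) + I(x/7) - I(x/11) + \cdots = g(x) + g(x/2).
\]
The left side is an alternating sum of nonincreasing terms, and $g(x) \ge \frac89x - 1$. Hence $I(x) \ge \frac43x - 2$, and
\[
\Sigma = \int_1^A I(x)\,\frac{dx}{x} \ge \tfrac43(A-1) - 2\log A \ge 1.3A. \qedhere
\]
\end{pf}

\begin{prop}\label{upper}
$h_k < 0.35\, d^{1/3}\log(3d)$.
\end{prop}

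\begin{pf}
Write $\alpha \mapsto \alpha'$ for conjugation in $E$, and set $\tau(\alpha) = \frac12\log|\alpha/\alpha'|$. Consider pairs $(\mf a,t)$ of a fractional ideal and a real number, modulo the pairs $((\alpha),\tau(\alpha))$. The quotient is a union of $h_E$ circles, each with length the regulator $R_E$. The circles over cubes in the class group have total length $h_ER_E/h_{E,3}$.

We claim that the pairs $(\mf a^3,t)$, with $\mf a$ primitive and $|t| < \frac32\log(A/\Nm\mf a)$, are pairwise inequivalent. If $(\mf a^3,t)$ is equivalent to $(\mf b^3,u)$, then $(\mf a\mf b')^3 = (\alpha)$ for an integer $\alpha$ of $E$ with $\tau(\alpha) = t-u$. Then
\[
\max(|\alpha|,|\alpha'|) = (\Nm\mf a\,\Nm\mf b)^{3/2}e^{|t-u|} < A^3 = \tfrac12\sqrt\Delta.
\]
So $|\alpha - \alpha'| < \sqrt\Delta$, which forces $\alpha \in \Z$ and $t = u$. Thus $\mf c = \mf a\mf b^{-1}$ has a cube generated by a rational number. It follows that $\mf c = \mf c'$ and $\mf c^2 = (\Nm\mf c)$, so $\mf c$ itself is generated by a rational number. Primitivity gives $\mf a = \mf b$.

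Comparing lengths, $3\Sigma \le h_ER_E/h_{E,3}$. Ramar\'e \cite{Ramare} proved that $|L(1,\xi)| \le \frac12\log f$ for a nontrivial even primitive character $\xi$ of conductor $f$. The class number formula therefore gives $h_ER_E \le \frac14\sqrt\Delta\log\Delta$. By Scholz's reflection theorem \cite{Scholz}, $h_k = h_{k,3} \le 3h_{E,3}$. With Lemma \ref{many ideals} we obtain
\[
h_k \le \frac{\sqrt{3d}\,\log(3d)}{5.2\,(3d/4)^{1/6}} < 0.35\,d^{1/3}\log(3d). \qedhere
\]
\end{pf}

\subsection{Proof of Theorem \ref{intro surfaces}}

Put $s = 1 - 1/\log d$, so that $s > 0.978 > 31/32$. Suppose that $L(\cdot,\chi)$ has no zero in $(s,1)$. Then $\zeta_k(s) \le 0$, and we bound $h_k$ from below by Hecke's classical argument. With $Q = \sqrt d/2\pi$, the theta transformation formula gives
\[
Q^s\,\Gamma(s)\,\zeta_k(s) = -\frac{h_k}{2s(1-s)} + \int_1^\infty (t^{s-1} + t^{-s}) \sum_{0 \ne \mf a \subset \OO} e^{-t\Nm\mf a/Q}\,dt.
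\]
Discard $t^{-s}$, and keep only the ideals $(j)$ with $1 \le j \le 100$. Each contributes at least $\Gamma(s)Q^sj^{-2s} - 1/s$. Since $\sum_{j \le 100}j^{-2} > 1.634$, $\Gamma(1+s) > 0.99$, and $Q^s \ge Qe^{-1/2}$, we find
\[
h_k \ge \frac{2}{\log d}\Big(1.634\,\Gamma(1+s)\,Q^s - 100\Big) > 0.31\,\frac{\sqrt d}{\log d}.
\]
Together with Proposition \ref{upper}, this gives
\[
\frac{d^{1/6}}{\log d\,\log(3d)} < \frac{35}{31} < 1.13.
\]
The left side exceeds $1.14$ at $d = 3.1 \cdot 10^{20}$ and increases from there. This contradiction proves the theorem. \qed


\section{Higher rank}\label{higher}

We prove Theorem \ref{intro higher rank}. Put $q = 2r+1$. By Margulis's Arithmeticity Theorem, a nonuniform lattice in $\SU(r+1,r)$ comes from an isotropic hermitian form on $D^b$. Here $D$ is a division algebra of degree $a$ over an imaginary quadratic field $k$, with an involution of the second kind, and $ab = q$ with $b > 1$. The first paragraph of the proof of Proposition \ref{reduction} applies without change to a minimal rational parabolic subgroup $P$ with Levi subgroup $M$.

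\subsection{The prime case}

If $q$ is prime then $D = k$, and each $k$ gives one commensurability class. In the adjoint group, the diagonal torus $M$ is identified with $(\Res_{k/\Q}\Gm)^r$ by the ratios $t_i/t_{i+1}$ for $i \le r$. In the special unitary group, $t_1, \dots, t_r$ are arbitrary and $t_{r+1} = \prod_{i \le r} \conj t_i/t_i$. Taking ideal classes, every $\mc C(J)$ therefore maps onto the image of the endomorphism
\[
(c_1, \dots, c_r) \longmapsto \Big(\frac{c_1}{c_2}, \dots, \frac{c_{r-1}}{c_r},\ c_r\prod_i c_i^2\Big)
\]
of the product of $r$ copies of $\Cl$. Its kernel consists of the $(c, \dots, c)$ with $c^q = 1$. So every lattice in the class has at least $h_k^r/h_{k,q}$ cusps, the quantity that appears in \cite{Stover}. This is at least $h_k^{r-1}$, which tends to infinity with $d$ because $r \ge 2$. No bound for torsion in class groups is needed.

\subsection{The composite case}

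Write $q = ab$ with $a, b \ge 3$ and $b = 2s+1$. Take $k = \Q(i)$ and a prime $\ell \equiv 1 \pmod 4$. Let $D$ be the division algebra over $k$ with invariants $\pm1/a$ at the two primes above $\ell$ and $0$ elsewhere. Its corestriction to $\Q$ is trivial, so it has an involution of the second kind. By density, there is a hermitian element $u \in D$ of signature $(\frac{a+1}2, \frac{a-1}2)$. Let $G$ be the special unitary group of the sum of $\langle u \rangle$ and $s$ hyperbolic planes over $D$. Then $G(\R) \cong \SU(r+1,r)$, and different $\ell$ give different commensurability classes.

Here $M$ is the subgroup of $\GL_1(D)^s \times \U(\langle u \rangle)$ defined by the determinant condition. Its derived group $\SL_1(D)^s \times \SU(\langle u \rangle)$ is simply connected and has no compact real factor. Reduced norms on the first $s$ factors identify the quotient with $\mc D = (\Res_{k/\Q}\Gm)^s$.

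For each $p$, let $K_p < G(\Q_p)$ be the stabilizer of a special vertex in the apartment of a maximal split torus of $M$ over $\Q_p$. For almost all $p$, take the hyperspecial vertex given by a fixed lattice. The Iwasawa decomposition and strong approximation identify the cusps of $G(\Q) \cap K$ with $M(\Q) \bs M(\A_f)/J$, as in Proposition \ref{reduction}.

The group $J_p$ contains the maximal compact subgroup of the centralizer of the chosen torus. For $p \ne \ell$, this centralizer is the diagonal torus of $\SL_q$ or of the quasi-split $\SU_q$. For $p = \ell$, it is the diagonal subgroup of $\SL_b$ over a local division algebra. In both cases its maximal compact subgroup maps onto $(\OO_p^\times)^s$. Since $\mc D(\R)$ is connected, $M(\Q)$ maps onto $\mc D(\Q)$ by the Hasse principle. Strong approximation for the derived group (see \cite{Platonov--Rapinchuk} for both theorems) now shows that there are $h_k^s = 1$ double cosets. Thus each of these infinitely many classes contains a one-cusped lattice. \qed


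\begin{thebibliography}{99}

\bibitem{Borel}
A.~Borel.
\newblock Some finiteness properties of adele groups over number fields.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (16):5--30, 1963.

\bibitem{Borel--Prasad}
A.~Borel and G.~Prasad.
\newblock Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (69):119--171, 1989.

\bibitem{Boyd--Kisilevsky}
D.~W. Boyd and H.~Kisilevsky.
\newblock On the exponent of the ideal class groups of complex quadratic fields.
\newblock {\em Proc. Amer. Math. Soc.}, 31:433--436, 1972.

\bibitem{Bruhat--Tits}
F.~Bruhat and J.~Tits.
\newblock Sch\'emas en groupes et immeubles des groupes classiques sur un corps local, I and II.
\newblock {\em Bull. Soc. Math. France}, 112:259--301, 1984, and 115:141--195, 1987.

\bibitem{Brzezinski}
J.~Brzezinski.
\newblock Definite quaternion orders of class number one.
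\newblock {\em J. Th\'eor. Nombres Bordeaux}, 7:93--96, 1995.

\bibitem{Carlitz}
L.~Carlitz.
\newblock Arithmetic properties of generalized {B}ernoulli numbers.
\newblock {\em J. Reine Angew. Math.}, 202:174--182, 1959.

\bibitem{Deraux--Stover}
M.~Deraux and M.~Stover.
\newblock One-cusped complex hyperbolic 2-manifolds.
\newblock arXiv:2409.08028.

\bibitem{Ellenberg--Venkatesh}
J.~S. Ellenberg and A.~Venkatesh.
\newblock Reflection principles and bounds for class group torsion.
\newblock {\em Int. Math. Res. Not. IMRN}, Art. ID rnm002, 2007.

\bibitem{EKN}
A.-S. Elsenhans, J.~Kl\"uners, and F.~Nicolae.
\newblock Imaginary quadratic number fields with class groups of small exponent.
\newblock {\em Acta Arith.}, 193:217--233, 2020. arXiv:1803.02056.

\bibitem{GHY}
W.~T. Gan, J.~P. Hanke, and J.-K. Yu.
\newblock On an exact mass formula of {S}himura.
\newblock {\em Duke Math. J.}, 107:103--133, 2001.

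\bibitem{HKN}
M.~Hentschel, A.~Krieg, and G.~Nebe.
\newblock On the classification of even unimodular lattices with a complex structure.
\newblock {\em Int. J. Number Theory}, 8:983--992, 2012.

\bibitem{Kirschmer}
M.~Kirschmer.
\newblock {\em Definite quadratic and hermitian forms with small class number}.
\newblock Habilitationsschrift, RWTH Aachen University, 2016.

\bibitem{Mostow}
G.~D. Mostow.
\newblock Generalized {P}icard lattices arising from half-integral conditions.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (63):91--106, 1986.

\bibitem{OpenAI}
OpenAI.
\newblock The quasi-{R}iemann hypothesis: a zero-free half-plane $\Re s > 7/8$.
\newblock Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Platonov--Rapinchuk}
V.~Platonov and A.~Rapinchuk.
\newblock {\em Algebraic groups and number theory}.
\newblock Academic Press, 1994.

\bibitem{Prasad}
G.~Prasad.
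\newblock Volumes of {$S$}-arithmetic quotients of semi-simple groups.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (69):91--117, 1989.

\bibitem{Prasad--Yeung}
G.~Prasad and S.-K. Yeung.
\newblock Fake projective planes.
\newblock {\em Invent. Math.}, 168:321--370, 2007.

\bibitem{Ramare}
O.~Ramar\'e.
\newblock Approximate formulae for {$L(1,\chi)$}.
\newblock {\em Acta Arith.}, 100:245--266, 2001.

\bibitem{Scholz}
A.~Scholz.
\newblock \"{U}ber die {B}eziehung der {K}lassenzahlen quadratischer {K}\"orper zueinander.
\newblock {\em J. Reine Angew. Math.}, 166:201--203, 1932.

\bibitem{Shimura}
G.~Shimura.
\newblock Arithmetic of unitary groups.
\newblock {\em Ann. of Math. (2)}, 79:369--409, 1964.

\bibitem{Springer}
T.~A. Springer.
\newblock Regular elements of finite reflection groups.
\newblock {\em Invent. Math.}, 25:159--198, 1974.

\bibitem{Stover}
M.~Stover.
\newblock Cusps of {P}icard modular surfaces.
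\newblock {\em Geom. Dedicata}, 157:239--257, 2012. arXiv:1005.1980.

\bibitem{Stover2}
M.~Stover.
\newblock On the number of ends of rank one locally symmetric spaces.
\newblock {\em Geom. Topol.}, 17:905--924, 2013. arXiv:1112.4495.

\bibitem{Tits}
J.~Tits.
\newblock Reductive groups over local fields.
\newblock In {\em Automorphic forms, representations and {$L$}-functions, Part 1}, Proc. Sympos. Pure Math., XXXIII, pages 29--69. Amer. Math. Soc., 1979.

\bibitem{Weinberger}
P.~J. Weinberger.
\newblock Exponents of the class groups of complex quadratic fields.
\newblock {\em Acta Arith.}, 22:117--124, 1973.

\bibitem{Zink}
T.~Zink.
\newblock \"{U}ber die {A}nzahl der {S}pitzen einiger arithmetischer {U}ntergruppen unit\"arer {G}ruppen.
\newblock {\em Math. Nachr.}, 89:315--320, 1979.

\end{thebibliography}

\end{document}
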